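\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\card}{card}

\title[Global Molino's theory and growth]{Global Molino's theory and the growth of equicontinuous foliated spaces}
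\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The topological Molino's description of a compact minimal equicontinuous foliated space involves a local group. We replace it by a global group: a covering of the Molino space is a fiber bundle over a locally compact group, with the holonomy covers of the leaves as fibers, and the Molino space is homogeneous. The holonomy is assumed to be strongly quasi-analytic, and no smoothness is used. We then extend the growth theorems of Carri\`ere and Breuillard-Gelander, without assuming minimality. A holonomy cover is quasi-isometric to a nilpotent Lie group, or has exponential growth, or coarsely contains a residually finite group of intermediate growth. We also show that no leaf of a Riemannian foliation on a closed manifold has intermediate growth.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s: intro}

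Ghys \cite[Appendix~E]{Molino} proposed equicontinuous foliated spaces as the topological counterpart of Riemannian foliations, and their basic theory was developed by \'Alvarez and Candel \cite{AC09,AC10}. \'Alvarez and Moreira \cite{AM} extended Molino's description to these spaces, and applied it to the growth of the leaves. Their description stops at a local group, with nothing in the role of Fedida's developing map, and their growth theorem is only a sufficient condition for exponential growth. This paper completes both results. We begin with the smooth statements that serve as a model.

\subsection{The descriptions of Molino and Fedida}

Consider a minimal Riemannian foliation on a closed manifold $M$. It is described in two steps.
\begin{description}
\item[Molino's theorem] There is a closed manifold $\wh M$ with a minimal Lie foliation and a free foliated action of a compact Lie group, whose quotient is $M$. The leaves of $\wh M$ are the holonomy covers of the leaves of $M$ \cite{Molino}.
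\item[Fedida's theorem] There are a simply connected Lie group $L$, a dense finitely generated subgroup $\Gamma\subset L$ and a $\Gamma$-covering $\wt M\to\wh M$, whose leaves are the fibers of an equivariant fiber bundle $\wt M\to L$ \cite{Fedida}.
\end{description}
The Lie algebra $\mathfrak g$ of $L$ is the {\em structural Lie algebra\/}. It can also be defined when the foliation is not minimal.

\subsection{Growth of Riemannian foliations}

These descriptions turn questions about the leaves into questions about $\Gamma$ and $L$. For Riemannian foliations on closed connected manifolds, they lead to the following results.
\begin{description}
\item[Carri\`ere's theorem] Polynomial growth of the holonomy covers is equivalent to the nilpotence of $\mathfrak g$, and the F\o lner property is equivalent to its solvability \cite{Carriere}.
\item[Breuillard-Gelander's theorem] When $\mathfrak g$ is not nilpotent, the holonomy covers, and hence the generic leaves, grow exponentially \cite{BG}.
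\end{description}

\subsection{Equicontinuous foliated spaces}

Let $X$ be a compact minimal equicontinuous foliated space with holonomy pseudogroup $\HH$, and suppose that the closure $\ol\HH$ is strongly quasi-analytic (see Section~\ref{ss: pseudogroups}). By \cite[Theorem~A]{AM}, $X$ is a foliated quotient of a compact minimal space $\wh X_0$ whose leaves are the holonomy covers of the leaves of $X$. This {\em Molino space\/} is a {\em $G$-foliated space\/}: it is transversely modeled by local left translations of a locally compact local group, the {\em structural local group\/}. By \cite[Theorem~B]{AM}, the holonomy covers grow exponentially unless this local group is approximable by nilpotent local Lie groups, that is, unless its identity component is nilpotent. Nothing is asserted in the remaining case, which includes all spaces with totally disconnected transversals.

\'Alvarez and Barral \cite{AB} showed that $X$ is the quotient of $\wh X_0$ by a free action of a compact group. They also proved that $\wh X_0$ is {\em homogeneous\/} (its foliated homeomorphisms act transitively) when $X$ is $C^\infty$, leaving the topological case open. For totally disconnected transversals, Dyer, Hurder and Lukina obtained a Molino's description with no quasi-analyticity hypothesis \cite{DHL-Molino}, and related polynomial growth to nilpotence when the leaves have finite type \cite{DHL-growth}.

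\subsection{Global Molino's theory}

Our first result extends both steps of the smooth theory.

\begin{mainthm}\label{mt: global}
Let $X$ be a compact minimal equicontinuous foliated space whose holonomy pseudogroup $\HH$ is strongly quasi-analytic. Then there are a compact minimal foliated space $\wh X$, a simply connected Lie group $L$, compact metrizable groups $H$ and $K$, and a dense finitely generated subgroup $\Gamma$ of $G=L\times K$, with the following properties.
\begin{itemize}
\item[(i)] $X$ is the quotient of $\wh X$ by a free foliated action of $H$, and the leaves of $\wh X$ are the holonomy covers of the leaves of $X$.
\item[(ii)] The holonomy pseudogroup of $\wh X$ is represented by the action of $\Gamma$ on $G$ by left translations.
\item[(iii)] There are a $\Gamma$-covering $\wt X\to\wh X$ and a $\Gamma$-equivariant locally trivial fiber bundle $D:\wt X\to G$ whose fibers are the leaves of $\wt X$.
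\item[(iv)] The $\Gamma$-equivariant homeomorphisms of $\wt X$ that cover right translations of $G$ act transitively on $\wt X$. In particular, $\wh X$ is homogeneous.
\end{itemize}
If $\ol\HH$ is strongly quasi-analytic, then $\wh X$ is the Molino space $\wh X_0$, and $G$ is locally isomorphic to the structural local group.
\end{mainthm}

The point of the theorem is (ii)--(iv). With \cite[Theorem~B]{AB}, it shows that a compact minimal foliated space is homogeneous if and only if it is a $G$-foliated space, with no smoothness assumption. The hypothesis on $\HH$ cannot be dropped, and $X$ itself need not have a developing map (Examples~\ref{ex: Grigorchuk} and~\ref{ex: non-developable}).

As in \cite{AC10}, the proof starts with the local group of holonomy transformations that move a given point only slightly. We complete it for a metric that controls iterated conjugations, in the way that locally compact models of approximate groups are built \cite{Hrushovski,BGT}. This step does not use minimality, which matters for the application to growth. A monodromy argument then produces $\Gamma$. The homeomorphisms of (iv) are glued from local pieces with the deformation theorem of Edwards and Kirby \cite{EK}, in the spirit of \cite{Siebenmann}. That theorem takes the place of the leafwise center of mass used in \cite{AB}.

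\subsection{Growth of equicontinuous foliated spaces}

The growth and quasi-isometry types of leaves and of their covers are those of the corresponding graphs of plaques. The dichotomy of Breuillard and Gelander is false for foliated spaces, because residually finite groups of intermediate growth \cite{Grigorchuk} can be suspended (Example~\ref{ex: suspension}). The next theorem says that such groups are the only obstruction.

\begin{mainthm}\label{mt: trichotomy}
Let $X$ be a compact equicontinuous foliated space, not necessarily minimal, whose holonomy pseudogroup is strongly quasi-analytic. Let $\wt F$ be the holonomy cover of a leaf. Then exactly one of the following holds:
\begin{itemize}
\item[(a)] $\wt F$ is quasi-isometric to a simply connected nilpotent Lie group, and so its growth type is $n^\nu$ for some integer $\nu\ge0$;
\item[(b)] $\wt F$ has exponential growth;
\item[(c)] the growth of $\wt F$ is neither polynomial nor exponential, and some finitely generated residually finite group of intermediate growth embeds coarsely in $\wt F$.
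\end{itemize}
\end{mainthm}

In the minimal case, the alternatives are related to $G$ and $\Gamma$ as follows. The superscript $0$ denotes identity components.

\begin{mainthm}\label{mt: structural}
With the hypotheses and notation of Theorem~\ref{mt: global}:
\begin{itemize}
\item[(i)] The holonomy covers have polynomial growth if and only if $G$ has an open nilpotent subgroup. This subgroup can be chosen with nilpotence class at most the degree of growth.
\item[(ii)] The holonomy covers are F\o lner if and only if $\Gamma$ is amenable.
\item[(iii)] Suppose that $G/G^0$ has no finitely generated subgroup of intermediate growth; for instance, that it is finite, solvable or $p$-adic analytic. Then the growth of the holonomy covers is polynomial or exponential.
\item[(iv)] If $\ol\HH$ is strongly quasi-analytic and $G^0$ is not nilpotent, then every leaf of $X$ has exponential growth.
\end{itemize}
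\end{mainthm}

Part (iv) strengthens \cite[Theorem~B]{AM} from the holonomy covers to the leaves themselves. It also sharpens the smooth theory, where the dichotomy was stated for generic leaves and holonomy covers.

\begin{cor}\label{c: Riemannian}
Every leaf of a Riemannian foliation on a closed manifold has either exponential growth or growth type $n^\nu$ for some integer $\nu\ge0$.
\end{cor}

Theorem~\ref{mt: trichotomy} also identifies the gap above polynomial growth with the gap for groups.

\begin{cor}\label{c: gap}
For a non-decreasing function $v$, the following are equivalent:
\begin{itemize}
\item the growth of every finitely generated residually finite group is polynomial or dominates $v$;
\item the growth of every $\wt F$ as in Theorem~\ref{mt: trichotomy} is polynomial or dominates $v$.
\end{itemize}
\end{cor}

By \cite{ST}, both statements hold with $v(n)=n^{c(\log\log n)^c}$ for some $c>0$. By \cite{EMST}, Babai's diameter conjecture would give them with $v(n)=\exp(n^\beta)$ for some $\beta>0$.

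To prove these results, we replace $\wt F$ by the {\em strip\/} of elements of $\Gamma$ with bounded $L$-component. The results of \cite{BG} dispose of the case where $L$ is not nilpotent. The main new step is that $\Gamma\cap K$ is finitely generated whenever the strip does not grow exponentially. It rests on a version for strips of a lemma of Milnor and Rosset \cite{Milnor,Rosset}, whose proof borrows the technique of pushing paths from \cite{BNS}.

Strips are approximate groups. Once the strip is available, the implication from polynomial growth to nilpotence could also be deduced from the polynomial growth theorem of Cordes, Hartnick and Toni\'c \cite{CHT}, which is based on \cite{BGT}. That theorem says nothing about intermediate growth, and we do not use it. Theorem~\ref{mt: structural}-(ii) is close to the results on amenable actions in \cite{BG}, and to those on amenable approximate subgroups in \cite{Machado}. We do not determine the exact growth type in case (c); see Question~\ref{q: growth}.

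\section{Preliminaries on equicontinuous pseudogroups}\label{s: prelim}

\subsection{Equicontinuous pseudogroups}\label{ss: pseudogroups}

We use the terminology of \cite[Sections~2 and~4.1]{AM}. Foliated spaces and their transversals are locally compact and Polish.

Let $\HH$ be a pseudogroup on a space $T$, and consider generating families $S\subset\HH$ that are closed under composition and inversion. Then $\HH$ is {\em strongly quasi-analytic\/} if, for some such $S$, a map in $S$ is the identity on its domain as soon as it is the identity on a non-empty open set. It is {\em equicontinuous\/} if, for some such $S$ and some open cover $\{T_i\}$ of $T$ with compatible metrics $d_i$, every $\epsilon>0$ has a $\delta>0$ such that
\[
d_i(y,z)<\delta\Longrightarrow d_j(f(y),f(z))<\epsilon
\]
whenever $f\in S$ and both sides make sense. If both properties hold, one family $S$ serves for both, and we take it to contain $\id_T$ and to be closed under restriction to open sets. Applying strong quasi-analyticity to $gf^{-1}$ gives:
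\begin{equation}\label{continuation}
\text{if $f,g\in S$ have a common germ, then $f=g$ on $\dom f\cap\dom g$.}
\end{equation}

The holonomy pseudogroup of a compact foliated space is compactly generated. This property enters through the following facts.

\begin{prop}[{\'Alvarez-Candel \cite[Propositions~8.9 and~9.9, Theorem~11.1]{AC09}}]\label{p: AC}
Let $\HH$ be compactly generated, equicontinuous and strongly quasi-analytic, with $S$ as above.
\begin{itemize}
\item[(i)] If $V$ is a small enough open neighborhood of a point, then every germ of $\HH$ with source and target in $V$ is the germ of a map in $S$ with domain $V$.
\item[(ii)] Let $A$ and $A'$ be open sets such that $\ol A$ is a compact subset of $A'$. If $y$ and $z$ are close enough, then $f(y)\in A$ implies $f(z)\in A'$ for all $f\in S$ defined at $y$ and $z$.
\item[(iii)] The orbit closures are minimal sets.
\end{itemize}
\end{prop}

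Let $\ol S$ consist of the local transformations that are limits, in the compact-open topology, of maps in $S$ with the same domain. It generates the {\em closure\/} $\ol\HH$.

\subsection{Local groups}

Let $G=L\times K$, where $L$ is a connected and simply connected Lie group, possibly trivial, and $K$ is a compact metrizable group. Let $\rho:G\to L$ be the projection. Fix a left invariant Riemannian metric on $L$, and let $\|a\|$ be the distance from $e$ to $\rho(a)$. Then $\|a^{-1}\|=\|a\|$ and $\|ab\|\le\|a\|+\|b\|$. Put
\[
G(s)=\{\,a\in G\mid\|a\|<s\,\}\;.
\]
Since $L$ is connected, a subgroup of $G$ with dense projection to $L$ is generated by its intersection with any $G(s)$, $s>0$.

A locally compact local group is locally isomorphic to a locally compact group \cite{DG}. Combined with Iwasawa's local splitting theorem (see \cite{HM}), this gives the following.

\begin{thm}\label{t: splitting}
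Let $O$ be a neighborhood of the identity in a locally compact metrizable local group. There are a group $G=L\times K$ as above, some $r>0$ and an open embedding $\theta:G(2r)\to O$ such that $\theta(ab)=\theta(a)\theta(b)$ for all $a,b\in G(r)$.
\end{thm}

We always take $r$ so small that it is less than the injectivity radius of $L$, and the ball of radius $r$ about $e$ contains no non-trivial subgroup of $L$.

\section{Global Molino's theory for equicontinuous pseudogroups}\label{s: pseudogroups}

\subsection{Conditions on $\HH$}\label{ss: conditions}

Let $\HH$ and $S$ be as in Proposition~\ref{p: AC}, and fix $x\in T$. Minimality is not assumed until Section~\ref{ss: minimal}. Take a neighborhood $V$ of $x$ as in Proposition~\ref{p: AC}-(i), contained in some $T_i$, and let
\[
P=\{\,f\in S\mid\dom f=V\,\}\;.
\]
By~\eqref{continuation}, a germ of $\HH$ with source and target in $V$ is the germ of exactly one element of $P$. The next lemma is a local form of the isometrization of \cite{AC09}.

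\begin{lem}\label{l: metric}
There is a compatible metric $d$ on $V$ such that:
\begin{itemize}
\item[(i)] $d(g(y),g(z))=d(y,z)$ whenever $g\in S$ and the four points are in $V$.
\item[(ii)] Let $B_s$ be the open ball of center $x$ and radius $s$. Then $B_{100}$ is relatively compact in $V$, and $f(B_{100})\subset V$ for every $f\in P$ such that $f(B_{100})$ meets $B_{100}$.
\end{itemize}
\end{lem}

\begin{proof}
Choose continuous functions $\varphi_n:T\to[0,1]$, compactly supported in $V$, that separate points of $V$ from closed sets. By equicontinuity and Proposition~\ref{p: AC}-(ii), each family $\{\,\varphi_nf\mid f\in P\,\}$ is equicontinuous on $V$. Hence
\[
d(y,z)=\sum_n2^{-n}\sup_{f\in P}|\varphi_nf(y)-\varphi_nf(z)|
\]
is a continuous metric, and it is compatible because $\id_V\in P$. Take $g,y,z$ as in (i), and $f\in P$. Either $fg(y)$ and $fg(z)$ are both outside $V$, or, by~\eqref{continuation}, $fg$ agrees at $y$ and $z$ with an element of $P$. So $d(g(y),g(z))\le d(y,z)$, and the same argument for $g^{-1}$ gives (i). By Proposition~\ref{p: AC}-(ii), every small enough ball about $x$ has the properties required in (ii), and it only remains to rescale $d$.
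\end{proof}

For $s\le100$, let $P_s=\{\,f\in P\mid f(x)\in B_s\,\}$, and write $|f|=d(x,f(x))$ for $f\in P_{100}$. These sets are countable by compact generation. The elements of $P_{100}$ map $B_{100}$ isometrically into $V$.

From now on, $e=\id_V$, and products and inverses are taken inside $P$. If $|f|+|g|<100$, then $fg$ is the element of $P$ whose germ at $x$ is that of the composite. If $f\in P_{100}$, then $f^{-1}$ is the element of $P$ whose germ at $f(x)$ is that of the inverse map. By~\eqref{continuation}, they agree with the true composite and inverse wherever both are defined. So the group laws hold for all expressions in which the values of $|\cdot|$ on the letters add up to less than $100$. Within this range,
\[
|fg|\le|f|+|g|\;,\quad|f^{-1}|=|f|\;,\quad|f^{-1}g|=d(f(x),g(x))\;.
\]

\subsection{The local group $Q$}

Uniform convergence on a ball need not make conjugation continuous on $P$, so we use a finer topology. Define functions $N_k:P_{100}\to[0,1]$ by
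\begin{align*}
N_0(g)&=\min\Big\{1,\sup_{y\in B_{20}}d(g(y),y)\Big\}\;,\\
N_{k+1}(g)&=
\begin{cases}
\sup_{a\in P_{10}}N_k(a^{-1}ga)&\text{if $|g|<1$}\\
1&\text{otherwise\;.}
\end{cases}
\end{align*}
By induction, $\min\{1,|g|\}\le N_k(g)\le N_{k+1}(g)$, $N_k(e)=0$, $N_k(g^{-1})=N_k(g)$ and $N_k(gh)\le N_k(g)+N_k(h)$. Thus $d_k(g,h)=N_k(g^{-1}h)$ is an increasing sequence of pseudo-metrics on $P_{20}$. The first one is the uniform distance on $B_{20}$ truncated at $1$, which is a metric by~\eqref{continuation}. For $f,g,h\in P_{10}$, the definitions give
\begin{equation}\label{d_k}
\begin{gathered}
d_k(fg,fh)=d_k(g,h)\;,\quad d_{k+1}(g,h)=\sup_{a\in P_{10}}d_k(ga,ha)\;,\\
d_k(g^{-1},h^{-1})\le d_{k+1}(g,h)\;.
\end{gathered}
\end{equation}

\begin{lem}\label{l: totally bounded}
$P_{20}$ is totally bounded for every $d_k$.
\end{lem}

\begin{proof}
For $k=0$, this is the Arzel\`a-Ascoli theorem. Assume that it holds for $k$. Left multiplication by each $g\in P_1$ is a $d_k$-isometric map $P_{10}\to P_{20}$ between totally bounded spaces. By~\eqref{d_k}, $d_{k+1}$ is the uniform distance between these maps. So $P_1$ is totally bounded for $d_{k+1}$, again by Arzel\`a-Ascoli. Since $B_{20}$ is totally bounded, $P_{20}$ is covered by finitely many sets $fP_1$ with $f\in P_{20}$. On each $P_{20}\cap fP_1$, the map $g\mapsto f^{-1}g$ is a $d_{k+1}$-isometry into $P_1$, which completes the induction.
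\end{proof}

So $P_{20}$ is totally bounded for the metric $d_\infty=\sum_k2^{-k}d_k$, and its completion $Q$ is compact. The function $|\cdot|$ and the pseudo-metrics $d_k$ extend continuously to $Q$. Each $g\in Q$ defines an isometric map $B_{20}\to V$ that depends continuously on $g$.

Let $Q_s=\{\,g\in Q\mid|g|<s\,\}$. By~\eqref{d_k}, the product and the inversion are Lipschitz on $P_{10}$, so they extend to continuous maps $Q_{10}\times Q_{10}\to Q$ and $Q_{10}\to Q_{10}$. The group laws and~\eqref{d_k} persist by continuity, and so does the identity $(gh)(y)=g(h(y))$ for $g,h\in Q_{10}$ and $y\in B_{10}$. In particular, $Q$ is a locally compact metrizable local group.

\subsection{The groups $G$ and $\Gamma$}\label{ss: Gamma}

Take $G=L\times K$ and $\theta:G(2r)\to Q_1$ as in Theorem~\ref{t: splitting}. The set
\[
\Lambda=\{\,a\in G(r)\mid\theta(a)\in P_1\,\}
\]
contains $e$, and is symmetric and dense in $G(r)$. Moreover $\Lambda\Lambda\cap G(r)=\Lambda$. Let $\Gamma$ be the subgroup generated by $\Lambda$, which is countable and dense in $G$.

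\begin{lem}\label{l: monodromy}
$\Gamma\cap G(r)=\Lambda$.
\end{lem}

\begin{proof}
Let $W\subset L$ be an open ball of radius at most $r/2$. On $\Gamma\cap\rho^{-1}(W)$, the condition $\gamma^{-1}\gamma'\in\Lambda$ defines an equivalence relation, because $\Lambda\Lambda\cap G(r)=\Lambda$. The class of $\gamma$ is $\gamma\Lambda\cap\rho^{-1}(W)$, whose projection is dense in $W$. So an inclusion of two such balls induces a bijection between their sets of classes. These sets therefore define a covering space $\mathcal E\to L$, whose sheets over $W$ are the classes.

Every $\gamma\in\Gamma$ determines a point $[\gamma]\in\mathcal E$ over $\rho(\gamma)$, and every sheet contains a point of this form. For $\lambda\in\Lambda$, the points $\rho(\gamma)$ and $\rho(\gamma\lambda)$ lie in a common ball of radius $r/2$, over which $[\gamma]$ and $[\gamma\lambda]$ are in the same sheet. Since $\Lambda$ generates $\Gamma$, it follows that $\mathcal E$ is connected. As $L$ is simply connected, there is only one class over each ball. For $\gamma\in\Gamma\cap G(r)$, apply this to a ball that contains $e$ and $\rho(\gamma)$.
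\end{proof}

\subsection{The pseudogroup $\wh\HH$}\label{ss: minimal}

In the rest of this section, $\HH$ is minimal. Let $\wh T=Q_1$, and define $\hat\pi:\wh T\to B_1$ by $\hat\pi(g)=g(x)$. This map is proper because $Q$ is compact. Its image is dense, so it is surjective. The compact group $H=\hat\pi^{-1}(x)$ acts freely on $\wh T$ by right multiplication, and the orbits are the fibers of $\hat\pi$. Hence $\wh T/H\equiv B_1$, and $\hat\pi$ is open.

For $h\in\HH|_{B_1}$, define
\[
\hat h:\hat\pi^{-1}(\dom h)\to\hat\pi^{-1}(\im h)\;,\quad\hat h(g)=fg\;,
\]
where $f\in P_2$ has the same germ as $h$ at $g(x)$. The map $\hat h$ is locally a left translation, it commutes with $H$, and $\hat\pi\hat h=h\hat\pi$. The assignment $h\mapsto\hat h$ respects compositions and inverses. Moreover $\hat h(g)=g$ if and only if the germ of $h$ at $g(x)$ is trivial. Let $\wh\HH$ be the pseudogroup generated by the maps $\hat h$.

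\begin{prop}\label{p: hat HH}
$\wh\HH$ is minimal, and it is equivalent to the pseudogroup generated by the left translations of $G$ by elements of $\Gamma$.
\end{prop}

\begin{proof}
The germs of $\wh\HH$ are the germs, with source and target in $\wh T$, of the left translations by elements of $P_2$. Minimality follows since $P_2$ is dense in $Q_2$. If $a,b\in G(r/2)$ and $f\theta(a)=\theta(b)$ with $f\in P_2$, then $f=\theta(ba^{-1})$ and $ba^{-1}\in\Lambda$. Conversely, if $\gamma\in\Gamma$ and $a,\gamma a\in G(r/2)$, then $\gamma\in\Lambda$ by Lemma~\ref{l: monodromy}. So $\theta$ conjugates the restrictions of the two pseudogroups to $G(r/2)$ and $\theta(G(r/2))$. These open sets meet all orbits.
\end{proof}

\subsection{Comparison with the structural local group}\label{ss: comparison}

Suppose here that $\ol\HH$ is strongly quasi-analytic. As in \cite[Section~3.1]{AM}, we can assume that this holds with $\ol S$. The map $B_{20}\to V$ defined by any $g\in Q$ is an open embedding, as one sees by applying Arzel\`a-Ascoli on $B_{70}$ to approximating elements of $P_{20}$ and to their inverses. So it belongs to $\ol S$.

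\begin{lem}\label{l: effective}
If $g\in Q_1$ fixes every point of a non-empty open subset of $B_{20}$, then $g=e$.
\end{lem}

\begin{proof}
Let $J$ be the set of such elements. Each $g\in J$ fixes all points of $B_{20}$. Hence $d_0(e,g)=0$, and $a^{-1}ga\in J$ for all $a\in P_{10}$. By~\eqref{d_k},
\[
d_{k+1}(e,g)=\sup_{a\in P_{10}}d_k(e,a^{-1}ga)\;.
\]
By induction, $d_k(e,g)=0$ for all $k$ and all $g\in J$.
\end{proof}

In \cite[Section~3]{AM}, $\wh T_0$ is the space of germs of $\ol\HH$ with target $x$, topologized by means of the compact-open topology of $\ol S$. It is locally compact and Hausdorff, and its source map $\hat\pi_0:\wh T_0\to T$ is continuous. The pseudogroup $\wh\HH_0$ acts on it by composition with the inverses of maps in $\HH$.

\begin{prop}\label{p: comparison}
There is a homeomorphism $\wh T\to\hat\pi_0^{-1}(B_1)$ over $B_1$ that conjugates $\wh\HH$ to the restriction of $\wh\HH_0$. Hence $G$ is locally isomorphic to the structural local group.
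\end{prop}

\begin{proof}
Send $g$ to the germ of $g^{-1}$ at $g(x)$. This map is continuous, and it intertwines the two lifts of each $h\in\HH|_{B_1}$. It is injective by Lemma~\ref{l: effective}. A germ of $\ol\HH$ from $x$ to a point of $B_1$ is represented by a uniform limit of restrictions of elements of $P_1$, and a subsequence of these elements converges in $Q$. So the map is surjective. It is proper because $\hat\pi$ is, and therefore it is a homeomorphism. The last assertion follows from Proposition~\ref{p: hat HH} and the definition of the structural local group \cite[Section~3.7]{AM}.
\end{proof}

\section{Global Molino's theory for equicontinuous foliated spaces}\label{s: foliated}

Let $X$ be as in Theorem~\ref{mt: global}, with leaves of dimension $m$. We apply Section~\ref{s: pseudogroups} to its holonomy pseudogroup.

\subsection{The space $\wh X$ and the developing map}

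By minimality, $X$ has a finite defining cocycle $\{U_i,p_i,h_{ij}\}$ with $p_i(U_i)\subset B_1$ and $h_{ij}\in\HH|_{B_1}$, where $p_j=h_{ij}p_i$ on $U_i\cap U_j$. As in \cite[Section~4.2]{AM}, define $\wh X$ by gluing the spaces
\[
\{\,(y,g)\in U_i\times\wh T\mid p_i(y)=\hat\pi(g)\,\}\cong\R^m\times\hat\pi^{-1}(p_i(U_i))
\]
with the maps $(y,g)\mapsto(y,\wh{h_{ij}}(g))$. Over each $U_i$, the projection $\wh X\to X$ is the pull-back of the proper map $\hat\pi$. So $\wh X$ is a compact Polish foliated space with a free foliated action of $H$, and $\wh X/H\equiv X$. Its holonomy pseudogroup is represented by $\wh\HH$, and its leaves cover those of $X$.

Take a leafwise loop at $y$ with holonomy $h$. Its lift starting at $(y,g)$ ends at $(y,\hat h(g))$, so it is closed exactly when the germ of $h$ is trivial. This proves (i) of Theorem~\ref{mt: global}. Proposition~\ref{p: hat HH} gives (ii) and the minimality of $\wh X$, and Proposition~\ref{p: comparison} gives the last assertion of the theorem.

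By (ii), $\wh X$ has a finite foliated atlas $\{\wh U_i\}$ with distinguished submersions $q_i:\wh U_i\to G$ such that $q_i=\gamma_{ij}q_j$, for locally constant maps $\gamma_{ij}:\wh U_i\cap\wh U_j\to\Gamma$. These maps form a cocycle because $\Gamma$ acts freely on $G$. Let $\wt X$ be the corresponding $\Gamma$-covering, obtained from the spaces $\wh U_i\times\Gamma$ by identifying $(y,\gamma,i)$ with $(y,\gamma\gamma_{ij}(y),j)$. Define
\[
D:\wt X\to G\;,\quad D[y,\gamma,i]=\gamma q_i(y)\;.
\]
This map is continuous, open, $\Gamma$-equivariant and constant on the leaves. It is surjective since $\Gamma$ is dense.

Suppose that $\gamma q_i(y)=\gamma'q_j(y')$. By (ii), the germ of the translation by $\gamma^{-1}\gamma'$ at $q_j(y')$ is the holonomy of a leafwise path from $y'$ to $y$. One of the lifts of this path joins $[y',\gamma',j]$ to $[y,\gamma,i]$. Thus the fibers of $D$ are the leaves of $\wt X$.

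\subsection{Lifting right translations}

For an open $O\subset\R^m$, let $I(O)$ be the space of embeddings $O\to\R^m$ with the compact-open topology, and let $\iota\in I(O)$ be the inclusion.

\begin{thm}[{Edwards-Kirby \cite[Theorem~5.1]{EK}}]\label{t: EK}
Let $C\subset O$ be compact, and let $E_1,\dots,E_k$ be closed subsets of $\R^m$ with neighborhoods $E'_1,\dots,E'_k$. There are a neighborhood $\mathcal U$ of $\iota$ and a continuous map $\varphi:\mathcal U\times[0,1]\to I(O)$ such that, for all $h\in\mathcal U$ and $s\in[0,1]$:
\begin{itemize}
\item $\varphi(h,0)=h$, $\varphi(\iota,s)=\iota$, and $\varphi(h,1)$ is the identity on $C$;
\item $\varphi(h,s)=h$ outside a fixed compact subset of $O$;
\item for each $i$, if $h$ is the identity on $O\cap E'_i$, then $\varphi(h,s)$ is the identity on $O\cap E_i$.
\end{itemize}
\end{thm}

Let $A\subset\wh X$ be compact. A {\em lift near $A$\/} is a continuous map $(y,g)\mapsto\Phi_g(y)\in\wh X$, defined for $y$ in an open neighborhood $\Omega$ of $A$ and for $g$ near $e$ in $G$, with the following properties. First, $\Phi_e$ is the inclusion. Second, each point of $\Omega$ has a neighborhood in some $\wh U_i$ on which, for all $g$ close enough to $e$, the map $\Phi_g$ is injective, has values in $\wh U_i$, and satisfies
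\[
q_i\Phi_g(y)=q_i(y)\,g\;.
\]
This does not depend on the choice of $i$, since left and right translations commute. Note that $\Phi_g$ is injective on any given compact subset of $\Omega$ when $g$ is close enough to $e$. Indeed, it is injective on the members of a fixed finite open cover of that set, and it tends uniformly to the identity.

\begin{lem}\label{l: lift}
There is a lift near $\wh X$.
\end{lem}

\begin{proof}
Write a chart as $U\equiv\R^m\times Z$, with $Z$ open in $G$. Then $\Psi_g(b,t)=(b,tg)$ is a lift near any compact $A'\subset U$. By induction on a finite cover, it is enough to show that a lift $\Phi$ near a compact set $A$ yields a lift near $A\cup A'$. For this, we modify $\Phi$ so that it equals $\Psi$ on a neighborhood of $A\cap A'$. The two lifts can then be combined on small enough neighborhoods of $A$ and $A'$. The neighborhood of $e$ where $g$ varies will be reduced finitely many times.

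Cover $A\cap A'$ by the interiors of compact boxes $C_j\times Z_j$ ($1\le j\le k$), contained in open boxes $O_j\times Z'_j$ that are relatively compact in $\Omega\cap U$. On these open boxes,
\[
\Phi_g(b,t)=(h_{t,g}(b),tg)\;.
\]
The restriction of $h_{t,g}$ to $O_j$ is in $I(O_j)$. It depends continuously on $(t,g)$, and tends to $\iota$ as $g\to e$, uniformly in $t\in Z'_j$. Choose compact sets
\[
O_j\supset C_j^j\supset C_j^{j+1}\supset\dots\supset C_j^k=C_j\;,
\]
each one a neighborhood of the next. Choose also continuous functions $\beta_j:Z\to[0,1]$, compactly supported in $Z'_j$ and equal to $1$ on $Z_j$.

We arrange, by induction on $j$, that $h_{t,g}$ is the identity on $C_i^j$ for all $i\le j$ and $t\in Z_i$. Assume this for $j-1$. Apply Theorem~\ref{t: EK} to $C_j^j\subset O_j$, with $E_i=C_i^j$ and $E'_i=C_i^{j-1}$ for $i<j$. For $t\in Z'_j$, replace $h_{t,g}$ on $O_j$ by
\[
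\varphi\big(h_{t,g}|_{O_j},\beta_j(t)\big)\;.
\]
This changes $\Phi_g$ only on a fixed compact subset of $O_j\times Z'_j$. The new map is injective on that box, and $\Phi_e$ is unchanged. So we get another lift near $A$, and it has the required property for $j$. After step $k$, we have $\Phi=\Psi$ on all boxes $C_j\times Z_j$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{mt: global}]
Let $\Phi$ be given by Lemma~\ref{l: lift}. For $g$ near $e$, the map $\Phi_g$ is injective on $\wh X$. To see that it is surjective, cover $\wh X$ by finitely many compact boxes $C\times Z_0$ in charts, where $C$ is a ball. For $t\in Z_0$ and $g$ near $e$, the map $h_{tg^{-1},g}$ moves each point of the closed $1$-neighborhood of $C$ by less than $1$. Its image then contains $C$, by Brouwer's theorem.

Hence $(y,g)\mapsto(\Phi_g(y),g)$ is a homeomorphism of $\wh X\times W$ for some compact neighborhood $W$ of $e$. For small $W$, the local formulas $\wt\Phi_g[y,\gamma,i]=[\Phi_g(y),\gamma,i]$ lift it to a $\Gamma$-equivariant homeomorphism of $\wt X\times W$, and
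\[
D\wt\Phi_g(\tilde y)=D(\tilde y)\,g\;.
\]
So, for each $a\in G$, the map $(\tilde y,g)\mapsto\wt\Phi_g(\tilde y)$ is a homeomorphism $D^{-1}(a)\times W\to D^{-1}(aW)$. This proves (iii).

The elements of $G$ whose right translations are covered by equivariant homeomorphisms form a subgroup that contains $W$. It is open, so it has the form $G'=L\times K'$ with $K'$ open in $K$. Replace $G$, $\Gamma$ and $\wt X$ by $G'$, $\Gamma\cap G'$ and $D^{-1}(G')$. This amounts to restricting $\theta$ in Section~\ref{ss: Gamma}, and it preserves everything proved so far. The group in (iv) now acts transitively on the set of leaves of $\wt X$.

Two points of a plaque $\R^m\times\{t_0\}$ are related by a homeomorphism $(b,t)\mapsto(\phi_{\beta(t)}(b),t)$, where $\phi$ is a compactly supported flow on $\R^m$, and $\beta$ is a compactly supported function with $\beta(t_0)=1$. Extended by the identity, it lifts to an equivariant homeomorphism of $\wt X$ that preserves $D$. So the group in (iv) is also transitive on each leaf. Finally, $\Gamma$ is finitely generated by Lemma~\ref{l: strip} below, whose proof does not use the present section.
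\end{proof}

\section{Growth of equicontinuous pseudogroups and foliated spaces}\label{s: growth}

\subsection{Coarse equivalences and strips}

A subset of a metric space is a {\em net\/} if all points are within a bounded distance of it. A map between metric spaces is a {\em coarse embedding\/} if the distance is bounded on a set of pairs exactly when it is bounded on the image of that set. It is a {\em coarse equivalence\/} if, in addition, its image is a net. Coarse equivalences between geodesic spaces or connected graphs are quasi-isometries \cite[Section~3.B]{CH}.

Let $Y$ be a metric space in which the balls of each radius have uniformly bounded finite cardinality. An {\em $R$-chain\/} is a finite sequence in $Y$ whose consecutive points are at distance at most $R$. For $A\subset Y$, let $\partial_RA$ be the set of points of $A$ at distance at most $R$ from $Y\setminus A$. We say that $Y$ is:
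\begin{description}
\item[coarsely connected] if, for some $R$, any two points are joined by an $R$-chain;
\item[exponential] if, for some $R$ and $y$, the $R$-chains with $n$ steps starting at $y$ have at least $2^n$ different end points, for all $n$;
\item[F\o lner] if, for all $R,\epsilon>0$, some finite $A$ satisfies $\card\partial_RA<\epsilon\card A$.
\end{description}
These properties are invariant under coarse equivalences of such spaces (see \cite{BW} for the last one). A space with an exponential subspace is exponential. A connected graph of bounded degree is exponential exactly when it has exponential growth.

Give a countable group $\Gamma$ a right invariant metric $\dist$ with finite balls. Then $\dist(\gamma,\gamma')$ is bounded exactly when $\gamma'\gamma^{-1}$ stays in a finite set. Let $\sigma:\Gamma\to M$ be a homomorphism to a Lie group. We call it {\em cocompact\/} if $M=\sigma(\Gamma)A$ for some relatively compact open $A$, and we then call $\sigma^{-1}(A)$ a {\em $\sigma$-strip\/}. Any subset of $\Gamma$ with relatively compact image is covered by finitely many left translates of a strip, so it lies within a bounded distance of that strip. In particular, all $\sigma$-strips are coarsely equivalent. By Lemma~\ref{l: monodromy}, $\Lambda$ is a $\rho$-strip of the group $\Gamma$ of Section~\ref{ss: Gamma}.

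\subsection{Quasi-isometry type of the holonomy covers}\label{ss: covers}

Let $X$ be as in Theorem~\ref{mt: trichotomy}. Let $\{U_i,p_i,h_{ij}\}$ be the defining cocycle of a finite regular atlas, and let $\HH$ be the pseudogroup generated by $E=\{h_{ij}\}$ on $T=\bigsqcup_ip_i(U_i)$. It is the restriction of a pseudogroup on a larger space, in which $T$ is relatively compact and each $h_{ij}$ extends to a neighborhood of the closure of its domain.

Let $x\in T$ correspond to a plaque of a leaf $F$. The graph of plaques of $\wt F$ is the set $\mathfrak G_x$ of germs of $\HH$ at $x$, where the distance $d_E(\gamma,\gamma')$ is the word length of $\gamma'\gamma^{-1}$ with respect to $E$ \cite[Section~5]{AM}. Similarly, the orbit $\HH(x)$ is the graph of plaques of $F$. Apply Sections~\ref{ss: conditions}--\ref{ss: Gamma} at $x$, and regard $P_1$ as a subset of $\mathfrak G_x$.

\begin{lem}\label{l: strip}
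The injection $\theta:\Lambda\to\mathfrak G_x$ is a coarse equivalence. Consequently, $\Lambda$ is coarsely connected and $\Gamma$ is finitely generated.
\end{lem}

\begin{proof}
Give the groupoid of germs its sheaf topology, and consider the germs with source and target in a compact set $C\subset V$. Word length is locally bounded, so it is bounded on the compact set of germs of this kind that come from a given $f\in P$. Conversely, the germs of this kind with bounded length are contained in finitely many compact sets, given by the extensions of finitely many words. These compact sets are covered by the disjoint open sets of germs of the elements of $P$, so they meet only finitely many of them.

Hence, for $g,g'\in P_1$, the distance $d_E(g,g')$ is bounded exactly when $g'g^{-1}$ stays in a finite subset of $P$. Since $\theta(\lambda')\theta(\lambda)^{-1}=\theta(\lambda'\lambda^{-1})$ and $\theta$ is injective on $G(2r)$, the map $\theta:\Lambda\to\mathfrak G_x$ is a coarse embedding.

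The set $\theta(G(r))$ is a neighborhood of $e$ in $Q$. By total boundedness, $P_1$ is covered by finitely many sets $f\theta(\Lambda)$ with $f\in P_1$. Thus $\theta(\Lambda)$ is a net in $P_1$. Next, let $X_k\subset X$ be the union of the plaques that are at most $k$ steps away from a plaque over $B_1$. These open sets increase with $k$, and they cover $\ol F$ by Proposition~\ref{p: AC}-(iii). So one of them contains $\ol F$, and therefore $P_1$ is a net in $\mathfrak G_x$.

It follows that $\Lambda$ is coarsely connected. So its elements are products of elements of a fixed finite set, and this set generates $\Gamma$.
\end{proof}

\subsection{Level sets in strips}

The following lemma is the main step. For a group mapping onto $\Z$, it reduces to the Milnor-Rosset lemma: the kernel is finitely generated if the group is finitely generated and not of exponential growth.

\begin{lem}\label{l: levels}
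Let $\sigma':\Gamma\to M'$ be a cocompact homomorphism from a countable group to a Lie group. Let $Z\cong\R$ be a closed central subgroup of $M'$, and let $\sigma:\Gamma\to M=M'/Z$ be the induced homomorphism. If the $\sigma$-strips are coarsely connected and not exponential, then the $\sigma'$-strips are coarsely connected.
\end{lem}

\begin{proof}
The principal $\R$-bundle $M'\to M$ is trivial. So there is a continuous $\eta:M'\to\R$ with $\eta(e)=0$ and $\eta(zu)=z+\eta(u)$ for $z\in Z\equiv\R$. We call $h=\eta\sigma'$ the {\em height\/}. Take a strip $Y=\sigma^{-1}(A)$, with $A$ large and symmetric. By cocompactness, $h$ is unbounded above and below on $Y$, and $\{\,y\in Y\mid|h(y)|<C\,\}$ is a $\sigma'$-strip for large $C$.

The function $\eta(uu')-\eta(u)-\eta(u')$ descends to a continuous function on $M\times M$. So $h$ is additive, up to a bounded error, on any subset of $\Gamma$ with relatively compact $\sigma$-image. In particular, points of $Y$ at bounded distance have a bounded difference of heights. Moreover $YY^{-1}Y$ is within a bounded distance of $Y$. Therefore there are a constant $c$ and maps $f_{a,b}:Y\to Y$, for $a,b\in Y$, such that $f_{a,b}(a)=b$ and
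\[
\dist(f_{a,b}(y),ya^{-1}b)\le c\;,\quad|h(f_{a,b}(y))-h(y)+h(a)-h(b)|\le c\;.
\]
Since right translations are isometries, $f_{a,b}$ sends $R$-chains to $(R+2c)$-chains, and $\dist(f_{b,a}f_{a,b}(y),y)\le2c$. Increase $c$ so that any two points of $Y$ are joined by a $c$-chain. All chains below are in $Y$.

\begin{claim}\label{cl: half}
Let $y_0,y_1\in Y$ and $\mu=\min\{h(y_0),h(y_1)\}$. Then $y_0$ and $y_1$ are joined by a $5c$-chain with heights at least $\mu-3c$.
\end{claim}

Suppose not. Join $y_0$ and $y_1$ by a $c$-chain with $\ell$ steps, and let $a$ be a lowest point of it. Then $\kappa:=\mu-h(a)>3c$. For $b\in Y$, call $b_0=f_{a,b}(y_0)$ and $b_1=f_{a,b}(y_1)$ the {\em children\/} of $b$. Each child has height at least $h(b)+\kappa-c>h(b)$, and it is joined to $b$ by a $3c$-chain with at most $\ell$ steps and heights at least $h(b)-c$. Hence every descendant of $b$, counting $b$ itself, is joined to $b$ by a $3c$-chain with heights at least $h(b)-c$.

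If $b_0$ and $b_1$ had a common descendant, they would be joined by a $3c$-chain with heights at least $h(b)+\kappa-2c$. Its image under $f_{b,a}$ would be a $5c$-chain with heights at least $h(a)+\kappa-3c=\mu-3c$, whose ends are within $2c$ of $y_0$ and $y_1$. This contradicts our assumption. So each point has $2^n$ different descendants in generation $n$, and they are reached by $3c\ell$-chains with $n$ steps. Then $Y$ is exponential, a contradiction that proves Claim~\ref{cl: half}.

\begin{claim}\label{cl: uniform}
For each $R$, there is some $C(R)$ with the following property. If moreover $\dist(y_0,y_1)\le R$, then $y_0$ and $y_1$ are joined by a $7c$-chain with heights in $[\mu-5c,\mu+C(R)]$.
\end{claim}

The point $y=f_{y_0,e}(y_1)$ is within $R+c$ of $e$, so there are only finitely many possibilities for it. For each of them, fix a chain from $e$ to $y$ given by Claim~\ref{cl: half}. Its heights are at least $\mu-h(y_0)-4c$. Apply $f_{e,y_0}$ to this chain, and add $y_1$ at the end. This proves Claim~\ref{cl: uniform}.

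Now choose $t\in Y$ with $h(t)\ge6c+1$, and put $u(y)=f_{e,y}(t)$ and $R=7c+\dist(t,e)$. Then
\[
\dist(u(y),y)\le R\;,\quad h(u(y))\ge h(y)+5c+1\;.
\]
Suppose that $y$ is a lowest point of an $R$-chain, with two neighbors $y^-$ and $y^+$ in the chain. Replace $y$ by the chain from $u(y^-)$ to $u(y^+)$ given by Claim~\ref{cl: uniform}; these two points are at distance at most $4R$. The result is again an $R$-chain. The new points have heights in $[h(y)+1,h(y)+C_0]$, for a constant $C_0$ independent of the chain.

Let $C>C_0$, and join two points with $|h|<C$ by an $R$-chain. Repeat the replacement as long as the chain has a point of height at most $-C$. The process stops, because each point is replaced by finitely many points that are higher by at least $1$. We obtain an $R$-chain with $h>-C$. The same procedure, applied to $-h$, removes the points of height at least $C$, and only creates points of positive height. The final chain satisfies $|h|<C$.
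\end{proof}

\subsection{Growth of strips}\label{ss: growth strips}

In this subsection, $\Gamma$ is a dense finitely generated subgroup of $G=L\times K$, $\Lambda=\Gamma\cap G(r)$ and $\Delta=\Gamma\cap K$. Subgroups of finite index in $\Gamma$ also have dense projection to $L$, since $L$ is connected. The facts we use about Malcev completions can be found in \cite[Chapter~II]{Raghunathan}.

\begin{prop}[{Breuillard-Gelander \cite[Proposition~10.5]{BG}}]\label{p: BG}
Let $s_1,\dots,s_k$ generate a dense subgroup of a connected Lie group that is not nilpotent. Then this subgroup has elements $t_1,\dots,t_k$, as close as desired to $s_1,\dots,s_k$, that freely generate a free semigroup. If the Lie group is not solvable, they can be chosen to freely generate a free group.
\end{prop}

We apply it in the same way as \cite{BG} and \cite{AM} do.

\begin{lem}\label{l: free}
Suppose that $L$ is not nilpotent, and let $s>0$. There is a finite set $\Sigma\subset\Gamma\cap G(2s)$ such that:
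\begin{itemize}
\item for each $a\in G(s)$, at least three elements $t\in\Sigma$ satisfy $ta\in G(s)$;
\item the elements $\rho(t)$, $t\in\Sigma$, freely generate a free semigroup, and a free group if $L$ is not solvable.
\end{itemize}
In particular, $\Lambda$ is exponential.
\end{lem}

\begin{proof}
Each point of the closed ball of radius $s$ in $L$ is moved into the open ball by infinitely many elements of $\rho(\Gamma)$. By compactness, some finite subset of $\rho(\Gamma)$ contains three such elements for every point, and this property survives small perturbations of the subset. Enlarge it to a generating set, perturb it by Proposition~\ref{p: BG}, and lift it to $\Gamma$. The elements outside $G(2s)$ are never used, so they can be discarded. Finally, there are at least $3^n$ products $t_n\cdots t_1$ of elements of $\Sigma$ with all $t_j\cdots t_1$ in $G(s)$, and they have different projections to $L$.
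\end{proof}

\begin{thm}\label{t: strips}
Suppose that $\Lambda$ is coarsely connected and not exponential. Then:
\begin{itemize}
\item[(i)] $L$ is nilpotent, and $\Delta$ is finitely generated and has subexponential growth;
\item[(ii)] if $\Delta$ is virtually nilpotent, then so is $\Gamma$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{l: free}, $L$ is nilpotent. So $\rho(\Gamma)$ is finitely generated, nilpotent and torsion-free, and it is a cocompact lattice in its Malcev completion $N$. The inclusion $\rho(\Gamma)\subset L$ extends to a homomorphism $N\to L$. Its image is closed and dense, so it is surjective. Let $N_0$ be its kernel. By Engel's theorem, there are connected normal subgroups
\[
N_0\supset N_1\supset\dots\supset N_k=\{e\}
\]
of $N$ such that $N_i/N_{i+1}\cong\R$ is central in $N/N_{i+1}$.

The homomorphisms $\sigma_i:\Gamma\to N/N_i$ are cocompact, and $\sigma_0=\rho$. Each $\sigma_i$-strip is contained in a $\rho$-strip, so it is not exponential. By Lemma~\ref{l: levels} and induction, the $\sigma_k$-strips are coarsely connected. They are finite unions of cosets of $\Delta$. Hence $\Delta$ is coarsely connected, which means that it is finitely generated. Its growth is subexponential because $\Delta\subset\Lambda$. This proves (i).

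For (ii), take a characteristic subgroup $\Delta_1\subset\Delta$ of finite index that is nilpotent and torsion-free. Then $\Gamma/\Delta_1$ is finite-by-nilpotent, hence virtually nilpotent. It acts by integer matrices on the finite dimensional space $W=\operatorname{Hom}(\Delta_1,\C)$. Choose $\Gamma_1\supset\Delta_1$ of finite index in $\Gamma$ such that $\Gamma_1/\Delta_1$ is nilpotent and its image in $\operatorname{GL}(W)$ has connected Zariski closure. Then $W$ is a direct sum of invariant subspaces, on each of which $\Gamma_1$ acts by triangular matrices with a single diagonal character. For each such character $\chi$, there is a non-zero $\lambda\in W$ with
\[
\lambda(\gamma^{-1}\delta\gamma)=\chi(\gamma)\lambda(\delta)\qquad(\gamma\in\Gamma_1,\ \delta\in\Delta_1)\;.
\]

We show that $\chi$ is bounded on $Y=\Gamma_1\cap G(r)$. Take a finite $\Sigma_0\subset\Gamma_1$ with $YY\subset\Sigma_0Y$. If $\chi$ is unbounded, some $t\in Y$ satisfies $|\chi(t)|\ge2\max_{\Sigma_0}|\chi|$. Starting from $y_0=e$, we can then choose $y_{j+1}=s_jy_j\in Y$ with $s_j\in\Sigma_0^{-1}t$, so that $|\chi(y_{j+1})|\ge2|\chi(y_j)|$. Fix $\delta\in\Delta_1$ with $\lambda(\delta)\ne0$. For $\epsilon\in\{0,1\}^n$, let
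\[
w_\epsilon=s_{n-1}\delta^{\epsilon_{n-1}}\cdots s_0\delta^{\epsilon_0}\;.
\]
Since $\rho(\delta)=e$, this is the end point of a chain in $Y$ with $n$ steps of bounded length. Moreover $y_n^{-1}w_\epsilon$ is the product of the elements $y_j^{-1}\delta^{\epsilon_j}y_j$, and so
\[
\lambda(y_n^{-1}w_\epsilon)=\lambda(\delta)\sum_{j<n}\epsilon_j\chi(y_j)\;.
\]
These $2^n$ numbers are different. Then $Y\subset\Lambda$ is exponential, a contradiction.

Thus the characteristic polynomials of the elements of $Y$ on $W$ have bounded integer coefficients. So each set $\chi(Y)$ is finite, say with at most $l$ elements. If $\gamma\in\Gamma_1\cap G(r/l)$, then $e,\gamma,\dots,\gamma^l\in Y$, and hence $\chi(\gamma)^{l!}=1$. Such elements generate $\Gamma_1$, so $\chi(\Gamma_1)$ is finite.

The intersection $\Gamma_2$ of the kernels of these characters therefore has finite index, and it acts unipotently on $W$. The lower central quotients of the rational Lie algebra of $\Delta_1$ are quotients of tensor powers of the first one, so $\Gamma_2$ acts unipotently on all of them. It follows that $\Delta_1$ has a finite series of subgroups, normal in $\Gamma_2$, on whose quotients $\Gamma_2$ acts trivially. Since $\Gamma_2/\Delta_1$ is nilpotent, so is $\Gamma_2$.
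\end{proof}

The next proof uses the classical model of nilpotent Lie foliations (see \cite{Carriere} and \cite[Appendix~E]{Molino}).

\begin{prop}\label{p: nilpotent}
If $\Gamma$ is virtually nilpotent, then $\Lambda$ is coarsely equivalent to a simply connected nilpotent Lie group $M_0$. Moreover some subgroup of finite index in $\Gamma$ is nilpotent of class at most $\dim M_0$.
\end{prop}

\begin{proof}
Let $\Gamma_1\subset\Gamma$ be torsion-free, nilpotent and of finite index, with Malcev completion $M$. The group $L$ is nilpotent because $\rho(\Gamma_1)$ is dense, and $\rho|_{\Gamma_1}$ extends to a surjective homomorphism $M\to L$. Let $M_0$ be its kernel. The set $\Gamma_1\cap G(r)$ is a net in $\Lambda$. Since $\Gamma_1$ is a cocompact lattice, this set is at finite Hausdorff distance from $M_0$ for a right invariant Riemannian metric on $M$. The inclusions of the closed subgroups $\Gamma_1$ and $M_0$ in $M$ are coarse embeddings, which proves the first assertion.

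Let $M_1$ be the $j$th term of the upper central series of $M$, where $j=\dim M_0$. Then $M_0\subset M_1$ by Engel's theorem, so $M/M_1$ is a quotient of $L$. The image of $\Gamma_1$ in $M/M_1$ is both a lattice and dense. Hence $M_1=M$.
\end{proof}

\begin{prop}\label{p: Folner}
$\Lambda$ is F\o lner if and only if $\Gamma$ is amenable.
\end{prop}

\begin{proof}
Suppose that $L$ is not solvable, and apply Lemma~\ref{l: free} with $s=r$. The pairs $\{a,ta\}\subset\Lambda$, with $t\in\Sigma$, are the edges of a forest with vertex set $\Lambda$. Its edges have bounded length, and its degrees are bounded and at least $3$. At least $\card A$ edges leave any finite set $A$, so $\Lambda$ is not F\o lner.

Thus, if $\Lambda$ is F\o lner, then $\Gamma/\Delta$ is solvable. Moreover $\Delta$ acts freely on $\Lambda$ by left multiplication, and each of its elements has bounded displacement. So the F\o lner sets give a $\Delta$-invariant mean on a free $\Delta$-set. Hence $\Delta$ is amenable, and so is $\Gamma$.

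Conversely, suppose that $\Gamma$ is amenable. Given $R$ and $\epsilon$, take a finite $A\subset\Gamma$ with $\card\partial_RA<\epsilon\card A$, the boundary being taken in $\Gamma$. Let $W=\rho(G(r))$, and put $Y_u=\{\,\gamma\in\Gamma\mid\rho(\gamma)u\in W\,\}$ for $u\in L$. For a left Haar measure and any finite $A'\subset\Gamma$,
\[
\int_L\card(A'\cap Y_u)\,du=\vol(W)\card A'\;.
\]
So $\card(\partial_RA\cap Y_u)<\epsilon\card(A\cap Y_u)$ for $u$ in a set of positive measure. Both sides are locally constant outside finitely many translates of the null set $\partial W$. Hence the inequality holds for some $u=\rho(\gamma)$ with $\gamma\in\Gamma$. Then $Y_u\gamma=\Lambda$, and $(A\cap Y_u)\gamma$ is the required subset of $\Lambda$.
\end{proof}

\subsection{Growth of equicontinuous foliated spaces}

\begin{proof}[Proof of Theorem~\ref{mt: trichotomy}]
The three cases exclude one another. By Lemma~\ref{l: strip}, $\wt F$ is coarsely equivalent to $\Lambda$, and the results of Section~\ref{ss: growth strips} apply. Suppose that (b) fails. By Theorem~\ref{t: strips}-(i), $\Delta$ is finitely generated and has subexponential growth.

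If $\Delta$ is virtually nilpotent, then (a) holds by Theorem~\ref{t: strips}-(ii) and Proposition~\ref{p: nilpotent}. Indeed, $M_0$ has growth type $n^\nu$ for an integer $\nu\ge\dim M_0$ \cite{Guivarch}.

Otherwise, $\Delta$ has intermediate growth by Gromov's theorem \cite{Gromov}. It is a finitely generated subgroup of the compact group $K$, so it is residually finite by the theorems of Peter-Weyl and Malcev. The map $\theta:\Delta\to\mathfrak G_x$ is an injective coarse embedding. Hence the growth of $\wt F$ dominates that of $\Delta$, and (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt: structural}]
Foliated homeomorphisms of compact foliated spaces preserve the quasi-isometry types of the leaves, because these types do not depend on the atlas \cite[Section~5.4]{AM}. So, by Theorem~\ref{mt: global} and Lemma~\ref{l: strip}, all holonomy covers are coarsely equivalent to $\Lambda$. Thus (ii) is Proposition~\ref{p: Folner}.

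(i) By the preceding proof and Proposition~\ref{p: nilpotent}, the growth is polynomial exactly when $\Gamma$ is virtually nilpotent. In that case, $\Gamma$ has a subgroup of finite index and class at most $\nu$, whose closure is open in $G$. Conversely, an open nilpotent subgroup of $L\times K$ has finite index, so it makes $\Gamma$ virtually nilpotent.

(iii) Suppose that the growth is not exponential. Then $\Gamma$ is amenable by Theorem~\ref{t: strips}-(i). By the Tits alternative \cite{Tits}, its image in every Lie quotient of $K$ is virtually solvable. This image is dense, so all these quotients have abelian identity component, and therefore $K^0$ is abelian. The image of $\Delta$ in $K/K^0=G/G^0$ is virtually nilpotent, by the hypothesis and Gromov's theorem. So $\Delta$ is virtually solvable, and hence virtually nilpotent by the Milnor-Wolf theorem \cite{Milnor,Wolf}. The growth is then polynomial. The same theorems show that the listed groups satisfy the hypothesis, since compact $p$-adic analytic groups are linear.

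(iv) We can assume that $L$ is not nilpotent. Indeed, otherwise $K^0$ is not abelian, so some Lie quotient $K'$ of $K$ has a non-nilpotent Lie algebra. Apply Theorem~\ref{t: splitting} again, in a neighborhood so small that the new compact factor has trivial image in the Lie group $L\times K'$. The new Lie factor then has an open local homomorphism to $L\times K'$, so it is not nilpotent. We use this splitting in Section~\ref{ss: Gamma}.

Let $\OO\subset T$ be the orbit of any leaf, and put $s=r/5$. Consider the compact set $C=\{\,a\in G\mid2s\le\|a\|\le4s\,\}$. By Lemma~\ref{l: effective} and minimality, each element of $\theta(C)$ moves some point of $\OO\cap B_1$. By compactness, there is a finite $Z\subset\OO\cap B_1$ such that each element of $\theta(C)$ moves some point of $Z$.

If $a\in G(2s)$ and $\rho(a)\ne e$, then some power of $a$ leaves $G(2s)$, and the first one that does so is in $C$. So $\theta(a)$ also moves some point of $Z$. Hence, for $a,b\in G(s)$,
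\begin{equation}\label{base}
\rho(a)\ne\rho(b)\Longrightarrow\theta(a)|_Z\ne\theta(b)|_Z\;.
\end{equation}
Lemma~\ref{l: free} gives $3^n$ products $a=t_n\cdots t_1$ of elements of $\Sigma\subset\Lambda$, with different projections to $L$ and with all $t_j\cdots t_1$ in $G(s)$. For $z\in Z$, the points $\theta(t_j\cdots t_1)(z)$ are in $\OO\cap B_2$. By the first paragraph of the proof of Lemma~\ref{l: strip}, consecutive ones are at distance at most some constant $R$ in the graph $\OO$. So $\theta(a)(z)$ is in the ball $\OO(z,Rn)$ of center $z$ and radius $Rn$ in that graph. By~\eqref{base},
\[
\prod_{z\in Z}\card\OO(z,Rn)\ge3^n\;.
\]
Since $Z$ is a fixed finite set, $\OO$ has exponential growth.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: Riemannian}]
The closure of a leaf $F$ is a closed manifold with a minimal Riemannian foliation \cite{Molino}. For this foliation, $\ol\HH$ is strongly quasi-analytic and $G$ is a Lie group. If $G^0$ is not nilpotent, apply Theorem~\ref{mt: structural}-(iv).

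Otherwise, the holonomy cover of $F$ in $\ol F$ has growth type $n^\nu$, by Theorems~\ref{mt: trichotomy} and~\ref{mt: structural}-(i). Take $x$ in the orbit of $F$. The holonomy group of $F$ is contained in the compact Lie group $H$, so it is enough to show that $H^0$ is trivial. Conjugation by $H^0$ defines a compact group of unipotent automorphisms of the Lie algebra of $Q$, and such a group is trivial. So each $h\in H^0$ commutes with all $g\in Q$ near $e$, and then $h(g(x))=g(x)$. Since $\hat\pi$ is open, Lemma~\ref{l: effective} gives $h=e$.
\end{proof}

Corollary~\ref{c: gap} follows in one direction from Theorem~\ref{mt: trichotomy}, where free groups account for case (b). The other direction is given by Example~\ref{ex: suspension}.

\section{Examples and open problems}\label{s: examples}

An action of a finitely generated group on a compact space can be suspended over a closed surface whose fundamental group maps onto that group. The holonomy pseudogroup of the suspension is generated by the action.

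\begin{ex}\label{ex: suspension}
Let a finitely generated residually finite group act on its profinite completion by left translations. The suspension satisfies the hypotheses of Theorem~\ref{mt: global}, and its leaves are quasi-isometric to the group. So the growth type of every such group occurs. Grigorchuk's group gives case (c) of Theorem~\ref{mt: trichotomy}.
\end{ex}

\begin{ex}\label{ex: locally connected}
Case (c) also occurs with $X$ locally connected. Let $\mathcal G$ be Grigorchuk's group, acting on the binary tree. Let $\Omega_n$ be the $n$th level, and let $\Omega$ be the orbit of the ray $1^\infty$. The group $\big(\bigoplus_\Omega\Z\big)\rtimes\mathcal G$ has intermediate growth \cite{BE}.

Choose real numbers $\alpha_n$ such that $1,\alpha_1,\alpha_2,\dots$ are rationally independent. Let $\mathcal G$ permute the coordinates of the torus $\prod_n(\R/\Z)^{\Omega_n}$. Let the generator indexed by $\omega\in\Omega$ add $\alpha_n$ to the coordinate of the $n$th vertex of $\omega$, for every $n$. No non-trivial character vanishes on all these translations, so the action is minimal. It is isometric for a product metric. Its closure consists of affine maps of a connected group, which are determined by any of their germs. The holonomy covers in the suspension are therefore quasi-isometric to the image of the acting group. That image contains $\mathcal G$, so it has intermediate growth.
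\end{ex}

\begin{ex}\label{ex: Grigorchuk}
Suspend the action of $\mathcal G$ on the boundary of the tree, which is minimal and equicontinuous. The graph of germs at a point of $\Omega$ is quasi-isometric to four rays with a common origin, and the other graphs of germs are quasi-isometric to lines (see \cite{Vorobets}). So the holonomy covers are not all homeomorphic. One of them has linear growth and four ends, and hence is not quasi-isometric to a nilpotent Lie group. Thus Theorems~\ref{mt: global} and~\ref{mt: trichotomy} both fail without strong quasi-analyticity.
\end{ex}

\begin{ex}\label{ex: non-developable}
Suspend the left action of a dense finitely generated subgroup of $K=\operatorname{SU}(2)\times\operatorname{SU}(2)$. Enlarge the leaves by the right action of a non-closed one-parameter subgroup of $K$. This gives a minimal Riemannian foliation on a closed manifold. In the universal cover, the closure of each leaf contains uncountably many leaves. So there is no covering space whose leaves are the fibers of a continuous map to a Hausdorff space. The passage to $\wh X$ is therefore necessary in Theorem~\ref{mt: global}-(iii).
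\end{ex}

In case (c), our proof places the growth of $\wt F$ between the growth of $\Delta$ and that of $\Gamma$. We have not been able to answer the following question, which is a case of a problem on approximate groups raised in \cite{CHT}.

\begin{quest}\label{q: growth}
In case (c) of Theorem~\ref{mt: trichotomy}, must $\Gamma$ have intermediate growth? Is the growth type of $\wt F$ always that of a finitely generated group?
\end{quest}

\begin{quest}
Can the homeomorphisms $\Phi_g$ of Section~\ref{s: foliated} be chosen so that they define an action of a compact subgroup $K'\subset K$ with $K/K'$ a Lie group?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AB} J.A. \'Alvarez L\'opez and R. Barral Lij\'o, \emph{Molino's description and foliated homogeneity}, Topology Appl. \textbf{260} (2019), 148--177.

\bibitem{AC09} J.A. \'Alvarez L\'opez and A. Candel, \emph{Equicontinuous foliated spaces}, Math. Z. \textbf{263} (2009), 725--774.

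\bibitem{AC10} J.A. \'Alvarez L\'opez and A. Candel, \emph{Topological description of Riemannian foliations with dense leaves}, Pacific J. Math. \textbf{248} (2010), 257--276.

\bibitem{AM} J.A. \'Alvarez L\'opez and M.F. Moreira Galicia, \emph{Topological Molino's theory}, Pacific J. Math. \textbf{280} (2016), 257--314; arXiv:1307.1276.

\bibitem{BE} L. Bartholdi and A. Erschler, \emph{Growth of permutational extensions}, Invent. Math. \textbf{189} (2012), 431--455.

\bibitem{BNS} R. Bieri, W.D. Neumann and R. Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem{BW} J. Block and S. Weinberger, \emph{Aperiodic tilings, positive scalar curvature, and amenability of spaces}, J. Amer. Math. Soc. \textbf{5} (1992), 907--918.

\bibitem{BG} E. Breuillard and T. Gelander, \emph{A topological Tits alternative}, Ann. of Math. (2) \textbf{166} (2007), 427--474.

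\bibitem{BGT} E. Breuillard, B. Green and T. Tao, \emph{The structure of approximate groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

\bibitem{Carriere} Y. Carri\`ere, \emph{Feuilletages riemanniens \`a croissance polyn\^omiale}, Comment. Math. Helv. \textbf{63} (1988), 1--20.

\bibitem{CHT} M. Cordes, T. Hartnick and V. Toni\'c, \emph{Foundations of geometric approximate group theory}, with an appendix by S. Machado, arXiv:2012.15303.

\bibitem{CH} Y. Cornulier and P. de la Harpe, \emph{Metric geometry of locally compact groups}, EMS Tracts in Mathematics, vol.~25, European Mathematical Society, Z\"urich, 2016.

\bibitem{DG} L. van den Dries and I. Goldbring, \emph{Globalizing locally compact local groups}, J. Lie Theory \textbf{20} (2010), 519--524; erratum, \textbf{22} (2012), 489--490.

\bibitem{DHL-growth} J. Dyer, S. Hurder and O. Lukina, \emph{Growth and homogeneity of matchbox manifolds}, Indag. Math. \textbf{28} (2017), 145--169.

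\bibitem{DHL-Molino} J. Dyer, S. Hurder and O. Lukina, \emph{Molino theory for matchbox manifolds}, Pacific J. Math. \textbf{289} (2017), 91--151.

\bibitem{EMST} S. Eberhard, E. Maini, L. Sabatini and G. Tracey, \emph{Diameter bounds for arbitrary finite groups and applications}, arXiv:2604.15303.

\bibitem{EK} R.D. Edwards and R.C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. (2) \textbf{93} (1971), 63--88.

\bibitem{Fedida} E. Fedida, \emph{Sur les feuilletages de Lie}, C. R. Acad. Sci. Paris S\'er. A \textbf{272} (1971), 999--1001.

\bibitem{Grigorchuk} R.I. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem{Gromov} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--73.

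\bibitem{Guivarch} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem{HM} K.H. Hofmann and S.A. Morris, \emph{Iwasawa's local splitting theorem for pro-Lie groups}, Forum Math. \textbf{20} (2008), 607--629.

\bibitem{Hrushovski} E. Hrushovski, \emph{Stable group theory and approximate subgroups}, J. Amer. Math. Soc. \textbf{25} (2012), 189--243.

\bibitem{Machado} S. Machado, \emph{Closed approximate subgroups: compactness, amenability and approximate lattices}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{Milnor} J. Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geom. \textbf{2} (1968), 447--449.

\bibitem{Molino} P. Molino, \emph{Riemannian foliations}, with appendices by G. Cairns, Y. Carri\`ere, \'E. Ghys, E. Salem and V. Sergiescu, Progress in Mathematics, vol.~73, Birkh\"auser, Boston, 1988.

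\bibitem{Raghunathan} M.S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer-Verlag, New York, 1972.

\bibitem{Rosset} S. Rosset, \emph{A property of groups of non-exponential growth}, Proc. Amer. Math. Soc. \textbf{54} (1976), 24--26.

\bibitem{ST} Y. Shalom and T. Tao, \emph{A finitary version of Gromov's polynomial growth theorem}, Geom. Funct. Anal. \textbf{20} (2010), 1502--1547.

\bibitem{Siebenmann} L.C. Siebenmann, \emph{Deformation of homeomorphisms on stratified sets}, Comment. Math. Helv. \textbf{47} (1972), 123--163.

\bibitem{Tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem{Vorobets} Y. Vorobets, \emph{Notes on the Schreier graphs of the Grigorchuk group}, Dynamical systems and group actions, Contemp. Math., vol.~567, Amer. Math. Soc., Providence, 2012, pp.~221--248.

\bibitem{Wolf} J.A. Wolf, \emph{Growth of finitely generated solvable groups and curvature of Riemannian manifolds}, J. Differential Geom. \textbf{2} (1968), 421--446.

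\end{thebibliography}

\end{document}
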